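\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\operatorname{dom}}
\newcounter{envcount}
\newenvironment{St}[1]{\par\bigskip\noindent\refstepcounter{envcount}\textbf{(\theenvcount)\enspace #1.}\itshape}{\par\medskip}
\newenvironment{Def}{\par\bigskip\noindent\refstepcounter{envcount}\textbf{(\theenvcount)\enspace Definition.}}{\par\medskip}

\begin{document}

\begin{center}
{\Large The Dirac Equation from Causality and Localizability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A positive operator valued localization (POL) of a relativistic quantum system is causal if the probability of localization never decreases on passing from a region to its region of influence. We show that every causal POL is governed by a first order wave equation, and we draw two conclusions. The first concerns a massive particle of arbitrary spin. If a causal POL allows one to confine it to a single bounded region, however large, with probability arbitrarily near $1$, then the spin is $1/2$ and the probability density is Dirac's $\psi^*\psi$. For every other spin the maximal probability of localization in a ball tends to $0$ with the radius. The second conclusion is the classification of all projection valued causal localizations with real mass. They are the Dirac and Weyl systems, tensored with unitary representations of the Lorentz group. For finite spinor dimension only the Dirac and Weyl systems remain, which completes a classification begun by Castrigiano. No current, wave equation or regularity of a kernel is assumed. The main tool is a lemma of Mautner type for the non-unitary representations of $SL(2,\C)$ with $\|\pi(A)\|\le\|A\|$.
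\end{abstract}

\section{Introduction}

The Newton-Wigner localization confines a massive particle of any spin to any region of space, at the price of violating causality. By Hegerfeldt's argument \cite{H74} this conflict persists as long as the energy is positive and some state lies in a bounded region with certainty. One therefore describes position by a positive operator valued localization (POL) $T$ and imposes the causality condition
\begin{equation*}
T(\Delta)\le T(\Delta_\sigma) \tag{CC}
\end{equation*}
where $\Delta_\sigma$ is the region of influence of $\Delta$ in the spacelike hyperplane $\sigma$. Certainty is then excluded, but $\|T(\Delta)\|=1$ is not. This relation says that the particle can be prepared in $\Delta$ with an error probability as small as one likes. If it holds for all balls, $T$ is called separated.

The electron has a POL $T^e$ which is both causal and separated. It is given by the Dirac density \cite{BM99,CL15,C17}; see also \cite{BT26}. For the massive scalar boson Castrigiano \cite{C23}, extending a method of Moretti \cite{M23}, proved CC for the POL derived from the currents of Gerlach, Gromes and Petzold \cite{GGP67}. There are infinitely many of these. They have since been extended to Cauchy surfaces and to all achronal sets \cite{DM24,CDM25}. The article \cite{C23} closes with two questions. How does one recognize the true position observable among all causal POL? Is the POL with the maximal kernel $K_{3/2}$ separated? Separateness for the scalar boson is still listed as unknown in \cite{CDM26}.

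Our main result (\ref{MAIN}),\,(\ref{ELEM}) settles the question of separateness for every spin and every causal POL:
\begin{center}
\emph{If a causal POL of a massive particle satisfies $\|T(\Delta)\|=1$ for one bounded region $\Delta$,\\ then the spin is $1/2$ and $T=T^e$.}
\end{center}
So for spin $1/2$ causality and localizability determine the position observable uniquely, and for all other spins they are incompatible. The theorem extends to finite sums of massive representations. In small regions the failure is drastic: by (\ref{SMALL}), for spin $\ne1/2$ the norm of the localization operator of a ball tends to $0$ with the radius.

If negative energies are admitted, CC can be met by projections. Such localizations are called causal systems. Building on \cite{CL15}, Castrigiano \cite{C17} showed that for real mass and finite spinor dimension the irreducible ones are the Dirac and Weyl systems, except possibly for certain unitarily related systems which could not be ruled out. Theorem (\ref{CS}) rules them out. It also shows that either one of the two hypotheses suffices for a complete classification. For infinite spinor dimension the only further causal systems with real mass are the tensor products with unitary representations of $SL(2,\C)$.

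Both results rest on (\ref{WE}). There CC, applied to thin boxes, yields a representation $\pi$ of $SL(2,\C)$ on the space of values of the wave functions with $\|\pi(A)\|\le\|A\|$. Applied to half spaces it yields a wave equation. We do not assume that the densities on different hyperplanes come from a single four-vector current.

Some of the ideas have known antecedents. The space of values is obtained from the density at one point, as in \O rsted's proof of the imprimitivity theorem \cite{O79}. The step from $H^2\ge P^2$ to the Clifford relations is a variant of Dirac's argument \cite{D28}. For unitary representations, statements like (\ref{MAU}) and the decay used in (\ref{SMALL}) are due to Mautner \cite{Ma57} and Howe, Moore \cite{HM79}. The space $\K_\infty$ is the isometric asymptote of a contraction semigroup \cite{NF70}. It corresponds to the high boost limit studied in \cite{C17,C25}.

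The article is arranged as follows. Section \ref{sF} fixes notation and recalls known facts. Section \ref{sW} derives the wave equation, and section \ref{sC} classifies the causal systems. Section \ref{sR} is pure representation theory. Section \ref{sP} describes the kernel of a causal POL and its behavior at high energy. The main result is proved in section \ref{sB}, and section \ref{sS} treats small regions. Section \ref{sD} is a discussion. The appendix holds a standard estimate for essential norms.

\section{Some facts on causal localizations}\label{sF}

\subsection{Notation}
A \emph{rep} is a continuous unitary representation on a separable Hilbert space. An \emph{operator rep} is a strongly continuous representation by bounded, not necessarily unitary, operators. Inner products are antilinear in the first argument.

$A\in SL(2,\C)$ acts on $\mathfrak{x}=(x_0,x)\in\R^4$ by $\hat{\mathfrak x}\mapsto A\hat{\mathfrak x}A^*$, where $\hat{\mathfrak x}:=x_0+\sigma x$ and $\sigma_k$ are the Pauli matrices. The letter $B$ always denotes an element of $SU(2)$. For $t\in\R$ and $z\in\C$ put
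\[
A_t:=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
N_z:=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
L_z:=\begin{pmatrix}1&0\\z&1\end{pmatrix}
\]
Then $A_tN_zA_{-t}=N_{e^tz}$ and $A_tL_zA_{-t}=L_{e^{-t}z}$. Every $A$ has the form $B'A_tB$, and then $\|A\|=e^{|t|/2}$.

Let $W$ be a rep of $\tilde{\mathcal P}=ISL(2,\C)$ on $\mathcal H$, with translations $W(\mathfrak a)=e^{i(a_0H-aP)}$. A \textbf{POL} is a normalized positive operator valued measure $T$ on $\R^3\equiv\{0\}\times\R^3$ which is covariant under Euclidean motions. It extends uniquely to the regions, i.e.\ the measurable subsets of spacelike hyperplanes, such that $W(g)T(\Delta)W(g)^{-1}=T(g\cdot\Delta)$ for all $g\in\tilde{\mathcal P}$ \cite[(9) Theorem]{C17}. The set $\Delta_\sigma$ consists of the points of $\sigma$ which are not spacelike separated from all points of $\Delta$. The POL is \textbf{causal} if CC holds for all $\Delta$ and $\sigma$. A projection valued causal POL is a \textbf{causal system}. We use the following form of Hegerfeldt's theorem.

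\begin{St}{Theorem}\label{HEG}
\emph{\cite[(8) Theorem]{C17}} If $T$ is causal, $H\ge|P|$, and $\Delta$ is bounded, then $1$ is not an eigenvalue of $T(\Delta)$.
\end{St}

\subsection{Dirac and Weyl systems}\label{ssDW}
These act on $L^2(\R^3,\K)$. The localization operators are the multiplications by $1_\Delta$, and the wave functions $\psi(\mathfrak x)=(e^{-ix_0H}\psi)(x)$ transform under $g=(\mathfrak a,A)$ into $s(A)\psi(g^{-1}\cdot\mathfrak x)$.
\begin{itemize}
\item Weyl systems: $\K=\C^2$ with $H=\sigma P$, $s(A)=A$, or with $H=-\sigma P$, $s(A)=A^{*-1}$.
\item Dirac system: $\K=\C^2\oplus\C^2$ with $H=(\sigma P\oplus-\sigma P)+m\beta$ and $s(A)=A\oplus A^{*-1}$. Here $m>0$, and $\beta$ interchanges the two summands.
\end{itemize}
They are causal systems \cite{C17}.

\begin{Def}\label{TW}
Let $U$ be a rep of $SL(2,\C)$ on $\mathcal L$. A \textbf{twisted} Weyl or Dirac system arises on replacing $\K$ by $\K\otimes\mathcal L$ and $s$ by $s\otimes U$. In the Dirac case one also replaces $m\beta$ by $\beta\otimes\mathsf m$, where $\mathsf m$ is a positive injective selfadjoint operator on $\mathcal L$ commuting with $U$.
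\end{Def}

Twisted systems are causal. For trivial $U$ they are direct integrals of causal systems, and the factor $U(A)$ commutes with all localization operators and so does not alter them.

\subsection{Massive systems}
For $m>0$ put $\epsilon(p):=\sqrt{m^2+p^2}$, $\mathfrak p:=(\epsilon(p),p)$, and $Q_p:=(\hat{\mathfrak p}/m)^{1/2}$. The irreducible rep $W^{m,j}$ with positive energy acts on $L^2(\R^3,\C^{2j+1})$ by
\begin{equation}\label{eW}
\big(W^{m,j}(\mathfrak a,A)\phi\big)(p)=\sqrt{\epsilon(q)/\epsilon(p)}\;e^{i\mathfrak a\cdot\mathfrak p}\,D^{(j)}(Q_p^{-1}AQ_q)\,\phi(q),\qquad\mathfrak q=A^{-1}\cdot\mathfrak p
\end{equation}
A \textbf{massive system} is a finite orthogonal sum of such reps. It acts on $L^2(\R^3,V)$, where $V=\oplus_mV_m$ is finite dimensional and $V_m$ collects the summands of mass $m$. Let $D$ be the rep of $SU(2)$ on $V$, and let $\mathsf m$ be the operator equal to $m$ on $V_m$. The \textbf{kernel} $K$ of a POL is defined by
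\[
\langle\phi,T(\Delta)\phi\rangle=(2\pi)^{-3}\int_\Delta\iint e^{i(p-k)x}\langle\phi(k),K(k,p)\phi(p)\rangle\,d^3k\,d^3p\,d^3x
\]
for integrable $\phi$. The \textbf{electron POL} $(W^{m,1/2},T^e)$ is the compression of the Dirac system to positive energies. Its kernel is $J^e(k)^*J^e(p)$ with
\begin{equation}\label{eJe}
J^e(p)u:=\sqrt{m/2\epsilon(p)}\,\big(Q_pu\oplus Q_p^{-1}u\big)
\end{equation}
It is causal and separated \cite[sec.\,I]{CL15}, \cite[sec.\,18.2]{C17}.

\section{The wave equation of a causal POL}\label{sW}

Let $W$ be any rep of $\tilde{\mathcal P}$. Let $\D$ be the Fr\'echet space of the vectors for which all $\|\phi\|_n:=\|(1+H^2+P^2)^n\phi\|$ are finite. $W$ acts continuously on $\D$. The G\aa rding space $\D_0$ of $W$ is invariant and dense in $\D$, and its vectors have smooth orbits in $\D$.

\begin{St}{Theorem}\label{WE}
Let $(W,T)$ be a causal POL. There are a separable Hilbert space $\K$ and a continuous linear map $\ev:\D\to\K$ with dense range such that the following holds for the wave functions $\psi_\phi(\mathfrak x):=\ev W(-\mathfrak x)\phi$.
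\begin{itemize}
\item[\emph{(a)}] $\langle\phi,T(\Delta)\phi\rangle=\int_\Delta\|\psi_\phi(0,x)\|^2\,d^3x$ for $\Delta\subset\R^3$.
\item[\emph{(b)}] $\pi(A)\ev:=\ev W(A)$ defines an operator rep of $SL(2,\C)$ on $\K$ with $\|\pi(A)\|\le\|A\|$. One has $\psi_{W(A)\phi}(\mathfrak x)=\pi(A)\psi_\phi(A^{-1}\cdot\mathfrak x)$.
\item[\emph{(c)}] There are selfadjoint $\alpha_1,\alpha_2,\alpha_3$ on $\K$ with $\|\alpha e\|\le1$ and $\pi(B)(\alpha e)\pi(B)^{-1}=\alpha(B\cdot e)$ for all unit vectors $e\in\R^3$, and
\begin{equation}\label{eD}
\tfrac{d}{dt}\langle\pi(A_t)v,\pi(A_t)v'\rangle=\langle\pi(A_t)v,\alpha_3\pi(A_t)v'\rangle,\qquad v,v'\in\K
\end{equation}
\item[\emph{(d)}] There is a closed symmetric operator $M$ with core $\ev\D$, commuting with all $\pi(B)$, such that
\begin{equation}\label{eWE}
\ev H\phi=\textstyle\sum_k\alpha_k\ev P_k\phi+M\ev\phi,\qquad\phi\in\D
\end{equation}
In other words, $i\partial_0\psi_\phi=-i\alpha\nabla\psi_\phi+M\psi_\phi$.
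\end{itemize}
\end{St}

{\it Proof.} (a) The complex measure $\mu_{\phi,\phi'}:=\langle\phi,T(\cdot)\phi'\rangle$ has total variation at most $\|\phi\|\,\|\phi'\|$. For $\phi,\phi'\in\D$ translation covariance gives $\partial_k\mu_{\phi,\phi'}=\mu_{iP_k\phi,\phi'}+\mu_{\phi,iP_k\phi'}$ in the sense of distributions. So the Fourier transform of $\mu_{\phi,\phi'}$ is bounded by $C(1+q^2)^{-2}\|\phi\|_2\|\phi'\|_2$. Hence $\mu_{\phi,\phi'}$ has a continuous density, bounded by $C'\|\phi\|_2\|\phi'\|_2$. The value of this density at the origin is a continuous positive semidefinite form on $\D$. Let $\K$ be the Hausdorff completion and $\ev$ the canonical map. Translation covariance yields (a).

(b) Rotation covariance gives $\|\ev W(B)\phi\|=\|\ev\phi\|$. Now let $\sigma:=A_t\cdot\R^3$ and $\Delta:=[-r,r]^2\times[-r^2,r^2]$. Suppose that
\[
A_t\cdot(0,y)=(y_3\sinh t,\,y_1,\,y_2,\,y_3\cosh t)
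\]
is not spacelike separated from $x\in\Delta$. Then $|y_3\cosh t-x_3|\le|y_3\sinh t|$, whence $|y_3|\le e^{|t|}r^2$. It follows that $|y_k|\le r+e^{2|t|}r^2$ for $k=1,2$. Let $\Delta'$ be the box defined by these inequalities. By CC, $T(\Delta)\le W(A_t)T(\Delta')W(A_t)^{-1}$. As $r\to0$ the ratio of the volumes of $\Delta'$ and $\Delta$ tends to $e^{|t|}$. So (a) yields $\|\ev\phi\|^2\le e^{|t|}\|\ev W(A_{-t})\phi\|^2$ for all $\phi$ and $t$. Therefore $\pi(A)$ is well defined with the stated bound. Strong continuity holds on $\ev\D$ and hence on $\K$.

(c) For $v\in\ev\D_0$ the function $A\mapsto\|\pi(A)v\|^2$ is smooth. Its derivative at the identity in the direction $\sigma e/2$ is linear in $e$ and quadratic in $v$. By (b) its modulus is at most $\|v\|^2$ for $|e|=1$. So it equals $\langle v,\alpha e\,v\rangle$ with $\alpha$ as claimed. Since $\ev\D_0$ is invariant, (\ref{eD}) holds on it. The integrated form of (\ref{eD}) extends to $\K$ by continuity.

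(d) Let $\Gamma:=\{x\in\R^3:x_3>0\}$. Its region of influence in $A_t\cdot\R^3$ lies in $A_t\cdot\Gamma$. So $T(\Gamma)\le W(A_t)T(\Gamma)W(A_t)^{-1}$ for all real $t$, and replacing $t$ by $-t$ shows that equality holds.

For $\phi\in\D_0$ put $\dot\rho:=\partial_0\|\psi_\phi\|^2$ and $\mathsf j:=\langle\psi_\phi,\alpha\psi_\phi\rangle$, both taken at time $0$. These functions and $\operatorname{div}\mathsf j$ are continuous and integrable. Let $\dot\phi$ be the derivative of $W(A_t)\phi$ at $t=0$. Then $\operatorname{Re}\mu_{\phi,\dot\phi}(\Gamma)=0$. The density of $2\operatorname{Re}\mu_{\phi,\dot\phi}$ is the derivative at $t=0$ of
\[
\|\pi(A_t)\psi_\phi(-x_3\sinh t,\,x_1,\,x_2,\,x_3\cosh t)\|^2
\]
which is $\mathsf j_3-x_3\dot\rho$. Applying this to the Euclidean transforms of $\phi$ gives
\[
\int_{xe>c}\big(e\mathsf j-(xe-c)\dot\rho\big)\,d^3x=0\qquad\text{for all }|e|=1,\ c\in\R
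\]
Differentiate twice in $c$. It follows that $\dot\rho+\operatorname{div}\mathsf j$ has integral zero over almost every plane orthogonal to $e$. So its Fourier transform vanishes on every line $\R e$, and $\dot\rho+\operatorname{div}\mathsf j=0$.

At $x=0$ this says that $\langle\ev\phi,\Theta\phi\rangle$ is real, where $\Theta:=\ev H-\sum_k\alpha_k\ev P_k$. By continuity and polarization, $\langle\ev\phi,\Theta\phi'\rangle=\langle\Theta\phi,\ev\phi'\rangle$ for all $\phi,\phi'\in\D$. Since $\ev\D$ is dense, $\ev\phi'=0$ implies $\Theta\phi'=0$. So $\ev\phi\mapsto\Theta\phi$ is a well defined symmetric operator. Let $M$ be its closure. It commutes with $\pi(B)$ because $\Theta W(B)=\pi(B)\Theta$ by (c).\qed

\medskip
By (a), $\phi\mapsto\psi_\phi(0,\cdot)$ extends to an isometry $J:\mathcal H\to L^2(\R^3,\K)$. It intertwines the space translations, and $T(\Delta)=J^*1_\Delta J$.

\section{Classification of the causal systems}\label{sC}

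The proof below shows that $J$ is unitary for a causal system. So $\dim\K$ is its spinor dimension.

\begin{St}{Theorem}\label{CS}
\emph{(a)} Every causal system with $H^2\ge P^2$ is unitarily equivalent to the orthogonal sum of a twisted Dirac system and two twisted Weyl systems, some of which may be absent.

\emph{(b)} Every causal system with finite spinor dimension is unitarily equivalent to a finite orthogonal sum of Dirac and Weyl systems. In particular it satisfies $H^2\ge P^2$.
\end{St}

{\it Proof.} (i) \emph{$J$ is unitary.} Since $J^*1_\Delta J$ is a projection, $JJ^*$ commutes with $1_\Delta$. It also commutes with the translations. So it acts pointwise as a projection on $\K$. The functions $\psi_\phi(0,\cdot)$ are continuous, so the range of this projection contains $\ev\D$. Hence $JJ^*=1$. We identify $\mathcal H$ with $L^2(\R^3,\K)$.

(ii) \emph{$M$ is selfadjoint and $H=\alpha P+M$.} In momentum space $H$ is a direct integral of selfadjoint operators $h(p)$. The direct integral $M'$ of the operators $h(p)-\alpha p$ is selfadjoint. The vectors with compact energy-momentum support form a core for it, because $\alpha P$ is bounded on each subspace $|P|\le n$. On this core $M'$ agrees by (\ref{eWE}) with the closed symmetric operator $1\otimes M$. So $M'=1\otimes M$, and the claim follows.

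(iii) Suppose $H^2\ge P^2$. Then $\|(\alpha p+M)v\|\ge|p|\,\|v\|$ for $v\in\dom M$ and all $p$. For $|e|=1$ and real $\lambda$ this reads
\[
\lambda^2\big(\|\alpha e\,v\|^2-\|v\|^2\big)+2\lambda\operatorname{Re}\langle\alpha e\,v,Mv\rangle+\|Mv\|^2\ge0
\]
The first coefficient is $\le0$. So the first two coefficients vanish. As $M$ is selfadjoint, polarization gives
\begin{equation}\label{eCl}
(\alpha e)^2=1,\qquad\alpha e\,\dom M\subset\dom M,\qquad M\,\alpha e=-\alpha e\,M
\end{equation}

(iv) Let $v,v_1,v_2,v_3\in\bigcap_n\dom M^n$. In both cases (a) and (b), the products of Schwartz functions with these vectors belong to $\D$. So there is $\phi\in\D$ with $\ev\phi=v$ and $\ev P_k\phi=v_k$. Then $\ev H\phi=\sum_k\alpha_kv_k+Mv$. Write down (\ref{eWE}) for $W(A_t)\phi$, use that $(H,P)$ is a four-vector, and compare the terms in $v,v_1,v_2,v_3$. With $Z:=(\cosh t-\alpha_3\sinh t)\pi(A_t)$ the result is
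\begin{equation}\label{eZ}
\begin{gathered}
Z\alpha_3=(\alpha_3\cosh t-\sinh t)\pi(A_t),\qquad Z\alpha_k=\alpha_k\pi(A_t)\quad(k=1,2),\\
ZMv=M\pi(A_t)v
\end{gathered}
\end{equation}
By the first relation, $\alpha_3$ is similar to $(\alpha_3-\tanh t)(1-\alpha_3\tanh t)^{-1}$ for every $t$. In case (b) its spectrum is finite and therefore lies in $\{1,-1\}$. So $(\alpha e)^2=1$ holds in both cases.

(v) Hence the $\alpha_k$ are anticommuting involutions. So $\K=(\C^2\otimes\mathcal L_+)\oplus(\C^2\otimes\mathcal L_-)$ with $\alpha=\sigma\oplus-\sigma$. Put $s(A):=A\oplus A^{*-1}$. This lies in the algebra generated by the $\alpha_k$, and $s(A_t)=e^{t\alpha_3/2}$. Define $U(A):=s(A)^{-1}\pi(A)$.

Now $Z=e^{-t\alpha_3}\pi(A_t)$, and the first line of (\ref{eZ}) says that $U(A_t)$ commutes with all $\alpha_k$. So does $U(B)$, by (\ref{WE})(c). These elements generate $SL(2,\C)$. Therefore $U$ is an operator rep in the commutant of the $\alpha_k$, i.e.\ $U=(1\otimes U_+)\oplus(1\otimes U_-)$. From $\|A\|\,\|U_\pm(A)\|\le\|\pi(A)\|\le\|A\|$ for all $A$ it follows that $U$ is unitary.

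(vi) The second line of (\ref{eZ}) now reads
\[
Me^{t\alpha_3/2}U(A_t)v=e^{-t\alpha_3/2}U(A_t)Mv
\]
In case (b), $U$ is trivial, being unitary and finite dimensional. So $M$ anticommutes with $\alpha_3$, and by rotation covariance (\ref{eCl}) holds in this case too. In both cases it follows that $M$ commutes with $U(A_t)$. It commutes with $\pi(B)$, and also with $s(B)$, which is even in the $\alpha_k$. So $M$ commutes with $U$.

The subspace $\ker M$ reduces $\alpha$ and $U$ and carries two twisted Weyl systems. On its complement, $\alpha_1,\alpha_2,\alpha_3$ and $\beta:=\operatorname{sgn}M$ are four anticommuting selfadjoint involutions. They generate the algebra of $4\times4$ matrices, and $U$ and $|M|$ commute with them. So the complement is $\C^4\otimes\mathcal L$ with $M=\beta\otimes\mathsf m$. By (ii) and (\ref{WE})(b) it carries a twisted Dirac system. In case (b) it remains to diagonalize $\mathsf m$.\qed

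\section{Subluminal representations of $SL(2,\C)$}\label{sR}

\begin{Def}
An operator rep $\pi$ of $SL(2,\C)$ on a separable Hilbert space $\K$ is \textbf{subluminal} if $\|\pi(A)\|\le\|A\|$ for all $A$.
\end{Def}

Let $\pi$ be subluminal. Then it is unitary on $SU(2)$, and
\[
S_t:=e^{-t/2}\pi(A_t)
\]
is a contraction for $t\ge0$. Put $\pi^\#(A):=\pi(A^*)^*$. This is a weakly continuous representation with the same bound, so it is strongly continuous and subluminal. It agrees with $\pi$ on $SU(2)$, and $S^\#_t=S_t^*$. For any contraction $C$, the Cauchy-Schwarz inequality for the form of $1-C^*C$ gives
\begin{equation}\label{eDef}
|\langle v,v'\rangle-\langle Cv,Cv'\rangle|\le\big(\|v\|^2-\|Cv\|^2\big)^{1/2}\|v'\|
\end{equation}

\begin{St}{Lemma}\label{MAU}
For $w\in\K$ the following are equivalent.
\begin{itemize}
\item[\emph{(a)}] $S_tw=w$ for all $t$.
\item[\emph{(b)}] $\pi(N_z)w=w$ for all $z$, and $\sup_{t\in\R}\|S_tw\|<\infty$.
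\end{itemize}
\end{St}

{\it Proof.} If (a) holds, then $\pi(N_z)w-w=S_t\big(\pi(N_{e^{-t}z})-1\big)w\to0$ as $t\to\infty$.

Conversely, let $\mathcal N$ be the space of all vectors satisfying (b). It is invariant under every $S_r$. For $w\in\mathcal N$ put $w_t:=S_{-t}w$. Then $\|w_t\|$ is nondecreasing and bounded. So $(w,w'):=\lim_{t\to\infty}\langle w_t,w'_t\rangle$ is an inner product on $\mathcal N$, and every $S_r$ is isometric for it. We claim that
\begin{equation}\label{eL}
\lim_{t\to\infty}\langle w_t,\pi(L_z)w'_t\rangle=(w,w')
\end{equation}
Fix $s$ and apply (\ref{eDef}) with $C=S_{t-s}$ to $w_t$ and $(\pi(L_z)-1)w'_t$. Their images are $w_s$ and $(\pi(L_{e^{s-t}z})-1)w'_s$, and the latter tends to $0$ as $t\to\infty$. So
\[
\limsup_{t\to\infty}|\langle w_t,(\pi(L_z)-1)w'_t\rangle|\le\text{const}\,\big((w,w)-\|w_s\|^2\big)^{1/2}
\]
with a constant independent of $s$. Letting $s\to\infty$ proves (\ref{eL}).

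Now let $r>0$, $c:=e^{-r/2}$, $d:=\sqrt{1-c^2}$. Then
\[
B_\pm:=\begin{pmatrix}c&\mp d\\\pm d&c\end{pmatrix}=L_{\pm d/c}\,A_{-r}\,N_{\mp d/c}
\]
are mutually inverse elements of $SU(2)$, and $\pi(B_\pm)w_t=c\,\pi(L_{\pm d/c})(S_{-r}w)_t$. Let $t\to\infty$ in $\langle w_t,\pi(B_+)w'_t\rangle=\langle\pi(B_-)w_t,w'_t\rangle$. By (\ref{eL}) this gives
\[
(w,S_{-r}w')=(S_{-r}w,w')=(w,S_rw')
\]
So $S_{2r}=1$ on $\mathcal N$ for every $r>0$.\qed

\medskip
Let $\K_1$ be the space of the vectors in (\ref{MAU}). A contraction and its adjoint have the same fixed vectors. So $\K_1$ is the same for $\pi$ and $\pi^\#$. The closed span $\K_W$ of $\pi(SU(2))\K_1$ is called the \textbf{Weyl part} of $\K$.

\begin{St}{Proposition}\label{WP}
$\K_W$ reduces $\pi$. One has $\K_W=(\C^2\otimes\mathcal L_+)\oplus(\C^2\otimes\mathcal L_-)$ for some Hilbert spaces $\mathcal L_\pm$, and $\pi(A)$ acts on it as $(A\otimes1)\oplus(A^{*-1}\otimes1)$.
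\end{St}

{\it Proof.} For $w\in\K_1$ and $A=BA_tN_z$, (\ref{MAU}) gives $\pi(A)w=e^{t/2}\pi(B)w=\pi^\#(A)w$. Every $A$ has this form. So $\K_W$ is invariant under $\pi$ and $\pi^\#$, and both agree on it. In particular it reduces $\pi$.

$\K_1$ is the orthogonal sum of the subspaces $\K_1^n$, $n\in\mathbb Z$, on which $\diag(e^{i\theta},e^{-i\theta})$ acts by $e^{in\theta}$. If $a:=A_{11}\ne0$, then $A=L_z\diag(a,a^{-1})N_{z'}$ for some $z,z'$. Moreover $\pi(L_z)^*=\pi^\#(N_{\bar z})$ fixes $\K_1$. Hence
\begin{equation}\label{eBr}
\langle w,\pi(A)w'\rangle=|a|\,(a/|a|)^n\langle w,w'\rangle,\qquad w\in\K_1,\ w'\in\K_1^n
\end{equation}
Let $w\in\K_1^n$ be a unit vector, and let $I_k$ be the selfadjoint generators of the rotations. For $k=1,2$ and $|\theta|<\pi$, (\ref{eBr}) gives $\langle w,e^{-i\theta I_k}w\rangle=\cos(\theta/2)$. So the second and fourth moments of $I_k$ are $1/4$ and $1/16$, whence $I_k^2w=w/4$. Also $I_3^2w=n^2w/4$. Every spin $l$ occurring in $w$ therefore satisfies $l(l+1)=1/2+n^2/4$, i.e.\ $(2l+1)^2-n^2=3$. This forces $n=\pm1$.

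For $w\in\K_1$ and $w'\in\K_1^{1}$ one now has
\[
\langle\pi(A)w,\pi(A')w'\rangle=\langle w,\pi(A^*A')w'\rangle=(A^*A')_{11}\langle w,w'\rangle
\]
For $w'\in\K_1^{-1}$ the factor $(A^*A')_{11}$ is replaced by its conjugate. Let $u_\uparrow:=(1,0)\in\C^2$. Then the maps $\pi(A)w\mapsto Au_\uparrow\otimes w$ and $\pi(A)w\mapsto\bar Au_\uparrow\otimes w$, for $w\in\K_1^{1}$ and $w\in\K_1^{-1}$ respectively, define a unitary equivalence. Finally, $A\mapsto\bar A$ is unitarily equivalent to $A\mapsto A^{*-1}$.\qed

\subsection{The high boost limit}
Let $\K_\infty$ be the Hausdorff completion of $\K$ for the form $\lim_{t\to\infty}\langle S_tv,S_tv'\rangle$. The canonical map $X:\K\to\K_\infty$ is a contraction with dense range. Put
\[
|v|_0:=\big(\|v\|^2-\|Xv\|^2\big)^{1/2}
\]
This is a continuous seminorm. Since $S_t\pi(L_z)=\pi(L_{e^{-t}z})S_t$ and $\|L_{e^{-t}z}\|\to1$, the relations
\[
XS_t=\tau_tX,\qquad X\pi(L_z)=\ell_zX
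\]
define reps $\tau$ of $\R$ and $\ell$ of $\C$ on $\K_\infty$. Identify $\C$ with $\R^2$, with scalar product $bz$, and write $\ell_z=\int e^{-ibz}\,d\Omega(b)$. From $\tau_t\ell_z\tau_{-t}=\ell_{e^{-t}z}$ one gets
\begin{equation}\label{eDil}
\tau_t\,\Omega(\Gamma)=\Omega(e^t\Gamma)\,\tau_t
\end{equation}
We say that $\xi\in\K_\infty$ is \emph{supported} in $\Gamma$ if $\Omega(\Gamma)\xi=\xi$.

\begin{St}{Corollary}\label{AT}
If $\xi$ is supported in $\{0\}$, then $X^*\xi\in\K_1$ and $\tau_t\xi=\xi$ for all $t$.
\end{St}

{\it Proof.} Put $w:=X^*\xi$. Then $\pi^\#(N_{\bar z})w=X^*\ell_{-z}\xi=w$, and $S_t^*w=X^*\tau_{-t}\xi$ is bounded in $t\in\R$. By (\ref{MAU}) for $\pi^\#$, $S_t^*w=w$. Since $X^*$ is injective, $\tau_{-t}\xi=\xi$.\qed

\section{Kernels of the causal POL}\label{sP}

From now on $(W,T)$ is a causal POL of a massive system. The objects of sections \ref{sW} and \ref{sR} refer to it.

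\begin{St}{Lemma}\label{PW}
There are isometries $\Psi_m:V_m\to\K$ with $\pi(B)\Psi_m=\Psi_mD(B)$ and the following properties.
\begin{itemize}
\item[\emph{(a)}] The maps $J(p):V\to\K$, given on $V_m$ by $\sqrt{m/\epsilon(p)}\,\pi(Q_p)\Psi_m$, are isometries. The kernel of $T$ is $K(k,p)=J(k)^*J(p)$.
\item[\emph{(b)}] For $u\in V_m$ call $v:=\pi(A)\Psi_mu$ a plane wave with momentum $\mathfrak p:=A\cdot(m,0)$. It satisfies $\|v\|^2=(p_0/m)\|u\|^2$, $v\in\dom M$, and $Mv=(p_0-\alpha p)v$.
\end{itemize}
\end{St}

{\it Proof.} The isometry $J$ intertwines the space translations. So in momentum space it multiplies by a measurable family of isometries $J(p)$. The elements of $\D$ are integrable, and
\begin{equation}\label{eEv}
\ev\phi=(2\pi)^{-3/2}\int J(p)\phi(p)\,d^3p
\end{equation}
Fix $m$ and define $F(Q_pB):=\sqrt{\epsilon(p)/m}\,J(p)D(B)|_{V_m}$ on $SL(2,\C)$. Insert (\ref{eW}) and (\ref{eEv}) into $\ev W(A)=\pi(A)\ev$, and use that $d^3p/\epsilon(p)$ is invariant. The result is $F(AA')=\pi(A)F(A')$ for each $A$ and almost all $A'$. By Fubini's theorem $\pi(A')^{-1}F(A')$ is almost everywhere equal to a constant $\Psi_m$. The intertwining relation follows from $F(A'B)=F(A')D(B)$. The formula in (a) thus holds almost everywhere. Its right hand side is continuous, and we take it as the definition of $J(p)$. This proves (a).

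For (b) write $A=Q_pB$, so that $v=\sqrt{\epsilon(p)/m}\,J(p)D(B)u$. In (\ref{eWE}) and (\ref{eEv}) let $\phi$ run through an approximate delta function at $p$ times $D(B)u$, and use that $M$ is closed.\qed

\begin{St}{Lemma}\label{COL}
Let $u\in V_m$, $v_t:=\pi(A_t)\Psi_mu$ and $\xi:=X\Psi_mu$. Then
\[
\langle v_t,v_s\rangle=2\cosh\tfrac{t+s}{2}\;\langle\xi,\tau_{s-t}\xi\rangle
\]
\end{St}

{\it Proof.} By (\ref{PW})(b) and the symmetry of $M$,
\[
(\cosh t-\cosh s)\langle v_t,v_s\rangle=(\sinh t-\sinh s)\langle v_t,\alpha_3v_s\rangle
\]
So $\langle v_t,\alpha_3v_s\rangle=\tanh\frac{t+s}2\,\langle v_t,v_s\rangle$ for $t\ne s$, and by continuity for $t=s$. By (\ref{eD}), the quotient $\langle v_{t+r},v_{s+r}\rangle/\cosh(\frac{t+s}2+r)$ does not depend on $r$. Its limit for $r\to\infty$ is $2\langle\tau_t\xi,\tau_s\xi\rangle$.\qed

\medskip
Define $Y:V\to\K$ on $V_m$ by $Y:=\sqrt{2m}\,\pi(A_{-\ln m})\Psi_m$. For $u\in V_m$, the vector $\pi(A_tL_z)Yu$ is a plane wave with
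\begin{equation}\label{eLF}
p_0+p_3=e^t,\qquad p_1+ip_2=z,\qquad p_0-p_3=e^{-t}(m^2+|z|^2)
\end{equation}
and with squared norm $2p_0\|u\|^2$. Hence $\|XYu\|=\|u\|$ and
\begin{equation}\label{e0}
|S_t\pi(L_z)Yu|_0=e^{-t}(m^2+|z|^2)^{1/2}\|u\|
\end{equation}
We call the positive operator valued measure $\nu:=Y^*X^*\Omega(\cdot)XY$ on $\R^2$ the \textbf{blur} of $T$. It describes how $T$ smears the transverse position of a fast particle.

\begin{St}{Lemma}\label{HE}
Locally uniformly in $q\in\R^3$,
\[
\lim_{\lambda\to\infty}K(\lambda e_3,\lambda e_3-q)=\int e^{i(b_1q_1+b_2q_2)}\,d\nu(b)
\]
In particular $\nu$ is normalized.
\end{St}

{\it Proof.} Fix $m$ and let $p=\lambda e_3-q$. With $t,z$ from (\ref{eLF}) one has $Q_p=A_tL_zA_{-\ln m}B$ for some $B$. So on $V_m$
\[
J(p)=\sqrt{e^t/2\epsilon(p)}\;S_t\,\pi(L_z)\,Y\,D(B)
\]
The first row of $B$ is a positive multiple of the first row of $Q_p$. As $Q_p$ is proportional to $m+\hat{\mathfrak p}$, this row is a positive multiple of $(m+e^t,\bar z)$. Hence for $\lambda\to\infty$ one has $B\to1$, $e^t/2\epsilon(p)\to1$ and $t-\ln2\lambda\to0$, while $z=-q_1-iq_2$ is fixed. Therefore $J(p)-S_{\ln2\lambda}\pi(L_z)Y\to0$ in norm, locally uniformly in $q$. The limit of the kernel is thus $Y^*X^*\ell_zXY$.\qed

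\section{Localization in bounded regions}\label{sB}

The proof of the main result has three steps. Norm $1$ forces the blur of some $u\in V$ to have bounded support (\ref{S1}). The wave equation carries this property from $\K_\infty$ back to $\K$ (\ref{S2}). There rotation covariance turns it into analyticity, which leads into the Weyl part (\ref{S3}).

For $R>0$ let $V^R$ be the space of all $u\in V$ such that $XYu$ is supported in the disc $|b|\le R$.

\begin{St}{Proposition}\label{S1}
If $\|T(\Delta)\|=1$ for a bounded region $\Delta$, then $V^R\ne\{0\}$ for some $R$.
\end{St}

{\it Proof.} By covariance let $\Delta\subset\R^3$. Choose a radial $f\in C_c^\infty(\R^3)$ with $1_\Delta\le f\le1$. Then $T(f):=\int f\,dT$ has norm $1$. Since $T(f)\le T(\operatorname{supp}f)$, by (\ref{HEG}) it does not have the eigenvalue $1$. So its essential norm is $1$. Writing $f(x)=\int\hat f(q)e^{iqx}\,d^3q$ one has
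\begin{equation}\label{eTf}
\big(T(f)\phi\big)(k)=\int\hat f(q)\,K(k,k-q)\,\phi(k-q)\,d^3q
\end{equation}
Moreover $K(B\cdot k,B\cdot p)=D(B)K(k,p)D(B)^{-1}$. So by (\ref{HE}), $K(\lambda e,\lambda e-q)$ converges uniformly in the unit vector $e$. Now (\ref{ESS}) in the appendix applies. As $f$ is radial, all directions $e$ give the same bound, and
\[
1\le\sup_{x\in\R^3}\Big\|\int f\big(x+(b,0)\big)\,d\nu(b)\Big\|
\]
The integral is continuous in $x$ and vanishes at infinity, so the supremum is attained. Thus there are $x$ and a unit vector $u\in V$ such that $f(x+(b,0))=1$ almost everywhere for the probability measure $\langle u,\nu(\cdot)u\rangle$. This measure therefore has bounded support.\qed

\medskip
For a Schwartz function $\chi$ on $\C$ put $\hat\chi(b):=\int\chi(z)e^{-ibz}\,d^2z$ and $\pi(\chi):=\int\chi(z)\pi(L_z)\,d^2z$. The latter converges since $\|L_z\|\le1+|z|$. One has $X\pi(\chi)=\big(\int\hat\chi\,d\Omega\big)X$. Let $\mathcal I_R$ be the space of all $\chi$ such that $\hat\chi$ vanishes on the disc $|b|\le R$. It is stable under multiplication by polynomials in $z_1=\operatorname{Re}z$ and $z_2=\operatorname{Im}z$. Note that $u\in V^R$ if and only if $X\pi(\chi)Yu=0$ for all $\chi\in\mathcal I_R$. Put
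\[
\mathcal B_R:=\{v\in\K:\pi(\chi)v=0\text{ for all }\chi\in\mathcal I_R\}
\]

\begin{St}{Proposition}\label{S2}
If $V^R\ne\{0\}$, then $\Psi_mu\in\mathcal B_{mR}$ for some $m$ and some nonzero $u\in V_m$.
\end{St}

{\it Proof.} (a) For $u\in V$ put
\[
y_t(\chi,u):=e^{t/2}\pi(A_t)\pi(\chi)Yu=e^tS_t\pi(\chi)Yu
\]
and let $\alpha_\pm:=(1\pm\alpha_3)/2\ge0$. Since $M$ is closed, (\ref{PW})(b) and (\ref{eLF}) give
\begin{equation}\label{eMy}
\begin{split}
My_t(\chi,u)={}&e^t\alpha_-\,y_t(\chi,u)-\alpha_1\,y_t(z_1\chi,u)-\alpha_2\,y_t(z_2\chi,u)\\
&+e^{-t}\alpha_+\big(y_t(|z|^2\chi,u)+y_t(\chi,\mathsf m^2u)\big)
\end{split}
\end{equation}
For every $y\in\K$, (\ref{eD}) gives
\begin{equation}\label{eMon}
\tfrac{d}{dt}\|e^{t/2}\pi(A_t)y\|^2=2\,\|\alpha_+^{1/2}e^{t/2}\pi(A_t)y\|^2\ge0
\end{equation}
As $t\to\infty$ one always has $\|y_t(\chi,u)\|=O(e^t)$. If $u\in V^R$ and $\chi\in\mathcal I_R$, then $Xy_t(\chi,u)=0$. In this case $\|y_t(\chi,u)\|=|y_t(\chi,u)|_0=O(1)$ by (\ref{e0}).

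(b) \emph{Let $u\in V^R$, $\chi\in\mathcal I_R$ and $y_t:=y_t(\chi,u)$. Then $y_0=0$.}

By (a), $My_t=e^t\alpha_-y_t+O(1)$. For fixed $r\ne0$ the symmetry of $M$ therefore yields
\[
e^t(e^r-1)\langle y_{t+r},\alpha_-y_t\rangle=O(1)
\]
So $\langle y_{t+r},\alpha_-y_t\rangle\to0$. By (\ref{eMon}), $\|\alpha_+^{1/2}y_t\|^2$ is integrable on $[0,\infty[$. So $\alpha_+y_t\to0$ along some sequence $t_n\to\infty$. Hence $\langle y_{t+r},y_t\rangle\to0$ along this sequence.

By (\ref{eMon}) again, the norm of any finite sum $\sum_ic_iy_{t+r_i}$ is nondecreasing in $t$, and it is bounded. By polarization $\langle y_{t+r},y_t\rangle$ has a limit as $t\to\infty$, which must be $0$ for $r\ne0$. Put $C:=\lim\|y_t\|^2$. For distinct $r_1,\dots,r_n$ it follows that
\[
\Big\|\sum_{i=1}^ny_{r_i}\Big\|^2\le\lim_{t\to\infty}\Big\|\sum_{i=1}^ny_{t+r_i}\Big\|^2=nC
\]
Let all $r_i$ tend to $0$. Then $n^2\|y_0\|^2\le nC$ for every $n$, whence $y_0=0$.

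(c) For $u\in V^R$ and $\chi\in\mathcal I_R$, (b) reduces (\ref{eMy}) to $\alpha_+y_t(\chi,\mathsf m^2u)=0$. By (\ref{eMon}) the norm of $y_t(\chi,\mathsf m^2u)$ is then constant, and so $X\pi(\chi)Y\mathsf m^2u=0$. Thus $V^R$ is invariant under $\mathsf m^2$ and contains a nonzero $u$ in some $V_m$. By (b), $Yu\in\mathcal B_R$. Since $L_zA_{-\ln m}=A_{-\ln m}L_{z/m}$, this means $\Psi_mu\in\mathcal B_{mR}$.\qed

\begin{St}{Proposition}\label{S3}
For all $m$ and $R$, the space $V':=\{u\in V_m:\Psi_mu\in\mathcal B_R\}$ is invariant under $D$, and $\Psi_mV'\subset\K_W$.
\end{St}

{\it Proof.} Write $\Psi:=\Psi_m$ and let $u\in V'$ be a unit vector.

(a) Let $Z\in\mathfrak{su}(2)$ and put $Z_z:=L_zZL_{-z}$, a polynomial in $z$. Let $w$ be a smooth vector of $\pi^\#$. Differentiating $L_ze^{sZ}=e^{sZ_z}L_z$ at $s=0$ gives
\[
\langle w,\pi(L_z)\Psi\,dD(Z)u\rangle=\langle d\pi^\#(Z_z^*)w,\pi(L_z)\Psi u\rangle
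\]
Here $d\pi^\#(Z_z^*)w$ is a polynomial in $z_1,z_2$ with coefficients in $\K$. So the right hand side integrates to $0$ against every $\chi\in\mathcal I_R$. The smooth vectors are dense, hence $dD(Z)u\in V'$. This proves the invariance.

(b) \emph{The function $t\mapsto\langle\Psi u,\pi(A_t)\Psi u\rangle$ is real analytic on $\R$.}

For $u'\in V'$ and $v\in\K$, the function $z\mapsto\langle v,\pi(L_z)\Psi u'\rangle$ grows at most linearly, and its Fourier transform has compact support. So it is real analytic. For $z(t):=2\sinh(t/2)$ put
\[
B_1(t):=\frac1{\sqrt{1+e^t}}\begin{pmatrix}1&-e^{t/2}\\e^{t/2}&1\end{pmatrix}
\]
One checks $L_{z(t)}L_{z(t)}^*=B_1(t)A_{2t}B_1(t)^{-1}$. So $B_2(t):=L_{-z(t)}B_1(t)A_t$ lies in $SU(2)$ and is analytic in $t$. Now
\[
\langle\Psi u,\pi(A_t)\Psi u\rangle=\big\langle\Psi D(B_1(t))u,\ \pi(L_{z(t)})\Psi D(B_2(t))u\big\rangle
\]
By (a), $D(B_2(t))u$ stays in $V'$. Expanding in bases of $V_m$ and $V'$ proves the claim.

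(c) Put $\xi:=X\Psi u$. By (b) and (\ref{COL}), $\langle\xi,\tau_t\xi\rangle$ is analytic at $t=0$. So the spectral measure of $\xi$ with respect to $\tau$ has an exponential moment, and $t\mapsto\tau_t\xi$ is real analytic on $\R$.

Since $\Psi u\in\mathcal B_R$, the vector $\xi$ is supported in $|b|\le R$. By (\ref{eDil}), $\tau_t\xi$ is supported in $|b|\le e^tR$. So for each $\delta>0$ the analytic function $t\mapsto\Omega(\{|b|>\delta\})\tau_t\xi$ vanishes on a half line, and hence identically. Therefore $\xi$ is supported in $\{0\}$. By (\ref{AT}), $\tau_t\xi=\xi$.

(d) Now (\ref{COL}) reads $\langle v_t,v_s\rangle=\cosh\frac{t+s}2$. So $v_t\mapsto2^{-1/2}(e^{t/2},e^{-t/2})$ defines an isometry of the span of the $v_t$ onto $\C^2$. Hence $\Psi u=v^++v^-$ with $\pi(A_t)v^\pm=e^{\pm t/2}v^\pm$. The vectors $v^+$ and $\pi(i\sigma_2)v^-$ belong to $\K_1$. So $\Psi u\in\K_W$.\qed

\begin{St}{Theorem}\label{MAIN}
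Every causal POL of a massive system is unitarily equivalent to the orthogonal sum of finitely many electron POL and a causal POL $T'$ which satisfies $\|T'(\Delta)\|<1$ for every bounded region $\Delta$. Either part may be absent.
\end{St}

{\it Proof.} Suppose $\|T(\Delta)\|=1$ for a bounded $\Delta$. By induction on $\dim V$ it suffices to split off one electron POL.

By (\ref{S1}), (\ref{S2}), (\ref{S3}) there is an irreducible subspace $V_0$ of some $V_m$ with $\Psi_mV_0\subset\K_W$. By (\ref{WP}) and Schur's lemma, $V_0=\C^2$ has spin $1/2$ and
\[
\Psi_mu=(u\otimes w_+)\oplus(u\otimes w_-),\qquad u\in V_0
\]
with $w_\pm\in\mathcal L_\pm$. For $u=u_\uparrow$, (\ref{PW})(b) gives $e^t\|w_+\|^2+e^{-t}\|w_-\|^2=\cosh t$. So $\|w_\pm\|^2=1/2$. The subspace $\K_0:=(\C^2\otimes w_+)\oplus(\C^2\otimes w_-)\cong\C^4$ reduces $\pi$, and $J(p)|_{V_0}$ is the map $J^e(p)$ of (\ref{eJe}). Hence the compression of $T$ to $L^2(\R^3,V_0)$ is $T^e$.

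It remains to show that this subspace reduces $T$. Let $V''\subset V_{m'}$ be irreducible and orthogonal to $V_0$. The component of $\Psi_{m'}|_{V''}$ in $\K_0$ vanishes unless $V''$ has spin $1/2$. In that case it is $u\mapsto(c_+u\otimes w_+)\oplus(c_-u\otimes w_-)$ with constants $c_\pm$. Since $J(p)$ is isometric, $J(p)V_0\perp J(p)V''$. For $p=\lambda e_3$ and $u=u_\uparrow$ this reads
\[
c_+e^{(t+t')/2}+c_-e^{-(t+t')/2}=0,\qquad\text{where }m\sinh t=m'\sinh t'=\lambda
\]
As $\lambda$ is arbitrary, $c_\pm=0$. So $J(p)V''\perp\K_0$ for all $p$, and the kernel is block diagonal with respect to $V_0\oplus V_0^\perp$.\qed

\begin{St}{Corollary}\label{ELEM}
For a causal POL $(W^{m,j},T)$ the following are equivalent.
\begin{itemize}
\item[\emph{(a)}] $\|T(\Delta)\|=1$ for some bounded region $\Delta$.
\item[\emph{(b)}] $T$ is separated.
\item[\emph{(c)}] $j=1/2$ and $T=T^e$.
\end{itemize}
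\end{St}

{\it Proof.} The proof of (\ref{MAIN}) shows that (a) implies (c). It is known that (c) implies (b), and (b) trivially implies (a).\qed

\section{Localization in small regions}\label{sS}

Let $W=W^{m,j}$. Write $\Psi_m=\Psi_W+\Psi'$ according to $\K=\K_W\oplus\K_W^\perp$. By (\ref{WP}), $\Psi_W=0$ if $j\ne1/2$. For $j=1/2$ one has $\Psi_Wu=(u\otimes w_+)\oplus(u\otimes w_-)$, and we put $a_\pm:=2\|w_\pm\|^2$. Let $\mathbb B_r$ be the ball of radius $r$ about $0$.

\begin{St}{Theorem}\label{SMALL}
For every causal POL $(W^{m,j},T)$
\[
\lim_{r\to0}\|T(\mathbb B_r)\|=\begin{cases}0&\text{if }j\ne1/2\\\max(a_+,a_-)&\text{if }j=1/2\end{cases}
\]
\end{St}

{\it Proof.} Choose units with $m=1$. As $\K_W$ reduces $\pi$, one has $J=J_W+J'$, $K=K_W+K'$ and $T=T_W+T'$ with positive operator valued measures $T_W$, $T'$. Let $v,v'$ range over the compact image of the unit ball of $V$ under $\Psi'$.

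(a) \emph{$\langle Xv,\ell_z\tau_sXv'\rangle\to0$ as $|z|+|s|\to\infty$, uniformly in $v,v'$.}

By (\ref{AT}), $\Omega(\{0\})Xv=0$. The diagonal elements of $SU(2)$ commute with $S_t$. So they act unitarily on $\K_\infty$, and they rotate $\Omega$. Together with (\ref{eDil}) this shows that the null sets of $\Omega$ are invariant under $\C\setminus\{0\}$. Hence $\Omega$ is absolutely continuous off the origin. Approximate $Xv$ and $Xv'$ by vectors supported in an annulus. For these the matrix element vanishes for large $|s|$, by (\ref{eDil}). For $s$ in a compact set it tends to $0$ as $z\to\infty$, by the Riemann-Lebesgue lemma.

(b) \emph{$\|K'(k,p)\|\le\omega(\mathfrak k\cdot\mathfrak p)$ for a bounded nonincreasing function $\omega$ which vanishes at infinity.}

By symmetry and rotation covariance let $|p|\le|k|$ and $Q_k=A_t$ with $t\ge0$. Write $Q_p=A_tL_zA_sB$. Then $2\,\mathfrak k\cdot\mathfrak p$ is the squared Hilbert-Schmidt norm of $L_zA_s$, and $\mathfrak k\cdot\mathfrak p\le2\cosh^2t$. So $\mathfrak k\cdot\mathfrak p\to\infty$ forces both $|z|+|s|\to\infty$ and $t\to\infty$. For unit vectors $u,u'$ one has
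\[
J'(k)u=\sqrt{e^t/\cosh t}\;S_tv,\qquad J'(p)u'=\sqrt{e^{t+s}/\epsilon(p)}\;S_t\pi(L_z)S_sv'
\]
with $v=\Psi'u$ and $v'=\Psi'D(B)u'$. Both roots are at most $\sqrt2$, as $e^{t+s}=\epsilon(p)+p_3$. Also $\|J'(p)u'\|\le1$. So (\ref{eDef}) for $C=X$ gives
\[
|\langle u,K'(k,p)u'\rangle|\le\sqrt2\,|S_tv|_0+2\,|\langle Xv,\ell_z\tau_sXv'\rangle|
\]
The first term tends to $0$ by the definition of $X$, and the second by (a), both uniformly in $u,u'$.

(c) \emph{$\|T'(\mathbb B_r)\|\to0$.}

Let $f_r(x):=e^{-x^2/2r^2}$. Then $1_{\mathbb B_r}\le e^{1/2}f_r$, and $\hat f_r$ is a Gaussian probability density of width $1/r$. Boosting $k$ to rest shows that $\mathfrak k\cdot\mathfrak p$ is at least the distance of $k-p$ from the line $\R k$ (from any line through $0$, if $k=0$). The Schur test, applied to (\ref{eTf}) for $T'$, therefore gives
\[
\|T'(f_r)\|\le\int\hat f_r(q)\,\omega\Big(\sqrt{q_1^2+q_2^2}\Big)\,d^3q\to0
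\]

(d) This settles $j\ne1/2$. For $j=1/2$ one has $T_W=a_+T_++a_-T_-$, where $T_\pm$ has the kernel $J_\pm(k)^*J_\pm(p)$ with $J_\pm(p):=\big(\frac12(1\pm\sigma p/\epsilon(p))\big)^{1/2}$. Since $T_++T_-=T^e$, it follows that $\|T_W(\mathbb B_r)\|\le\max(a_+,a_-)$. Conversely let $\phi$ be a unit vector with $\sigma p\,\phi(p)=\pm|p|\phi(p)$, and put $\phi_\lambda(p):=\lambda^{-3/2}\phi(p/\lambda)$. As $\lambda\to\infty$, $\|J_\pm\phi_\lambda-\phi_\lambda\|\to0$, and the Fourier transform of $\phi_\lambda$ concentrates at the origin. So $\|T_\pm(\mathbb B_r)\|=1$, and $\|T_W(\mathbb B_r)\|=\max(a_+,a_-)$ for all $r>0$.\qed

\section{Discussion}\label{sD}

For a massive particle of spin $1/2$ the question of the true position observable has a definite answer. Among all causal POL only $T^e$ allows the particle to be confined to a bounded region with arbitrarily small error. The Dirac equation and the density $\psi^*\psi$ are consequences of these two requirements.

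For every other spin each bounded region comes with a positive probability of escape which no preparation can reduce. Of the two alternatives considered at the end of \cite{C23} for the kernel $K_{3/2}$, it is thus the second that holds, and it holds for balls of every size. In this example the limit in (\ref{HE}) is $(1+(q_1^2+q_2^2)/4m^2)^{-3/2}$, so that
\[
d\nu(b)=\frac{2m^2}{\pi}\,e^{-2m|b|}\,d^2b
\]
However fast the boson moves, its transverse position is smeared over a length of the order of the Compton wavelength.

The finiteness assumption in (\ref{MAIN}) cannot be dropped. Let $U$ be a rep of $SL(2,\C)$ with $U(-1)=-1$. The positive energy part $(W^{m,1/2}\otimes U,\,T^e\otimes1)$ of the twisted Dirac system is causal and separated. Yet it contains only integer spins, infinitely many of them. Its compression to any finite number of irreducible summands is causal, and by (\ref{MAIN}) it has norm less than $1$ on every bounded region.

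Some questions remain. The proof of (\ref{ELEM}) gives no lower bound for $1-\|T(\Delta)\|$ which is uniform in $T$. For spin $j\ge1$ it would be of interest to find such a bound and a POL attaining it. Also, (\ref{CS}) does not classify the causal systems which have both infinite spinor dimension and imaginary masses.

\appendix
\section{An estimate for essential norms}

The following is a simple case of the estimate modulo compact operators for pseudodifferential operators of order zero, cf.\ \cite{KN65}.

\begin{St}{Lemma}\label{ESS}
Let $V$ be finite dimensional and let $a:\R^3\times\R^3\to\operatorname{End}V$ be continuous with $\int\sup_k\|a(q,k)\|\,d^3q<\infty$. Suppose that for each $q$ the limit $a_\infty(q,e):=\lim_{\lambda\to\infty}a(q,\lambda e)$ exists uniformly in $e\in S^2$. Then the operator
\[
\big(\operatorname{Op}(a)\phi\big)(k):=\int a(q,k)\,\phi(k-q)\,d^3q
\]
on $L^2(\R^3,V)$ has essential norm at most $\sup_{x,e}\big\|\int a_\infty(q,e)e^{iqx}\,d^3q\big\|$.
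\end{St}

{\it Proof.} For any measurable symbol, $\|\operatorname{Op}(a)\|\le\int\sup_k\|a(q,k)\|\,d^3q$. Suppose $a_\infty=0$. Cutting off large $q$, large $k$ and large values of $a$ then approximates $\operatorname{Op}(a)$ in norm by Hilbert-Schmidt operators. So modulo compact operators $\operatorname{Op}(a)$ depends only on $a_\infty$.

Let $\mathcal A$ be the convolution $*$-algebra $L^1\big(\R^3,C(S^2,\operatorname{End}V)\big)$. To $c\in\mathcal A$ assign the operator with symbol $c(q,k/|k|)$. For fixed $q$ the directions of $k$ and $k-q$ approach each other as $k\to\infty$. So the symbols of a product and of an adjoint have the limits $c*c'$ and $c(-q,e)^*$. Hence the assignment is a $*$-homomorphism of $\mathcal A$ into the Calkin algebra. It is therefore contractive for the norm of the enveloping $C^*$-algebra of $\mathcal A$, which the Fourier transformation identifies with $C_0(\R^3\times S^2,\operatorname{End}V)$.\qed

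\end{document}
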